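\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Betti numbers of $SU(2)$-abelian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed oriented 3-manifold $Y$ is $SU(2)$-abelian if every representation $\pi_1(Y)\to SU(2)$ has abelian image. We prove that such a manifold has $b_1(Y)\le 3$, which is sharp. More precisely, if $H_1(Y;\Z)$ surjects onto $(\Z_4)^4$, then an odd number of the Klein-four quotients of $\pi_1(Y)$ lift to the quaternion group $Q_8$. This follows from a parity law for Klein-four connections that holds on every $SO(3)$ bundle, including the trivial one. As an application, we determine all first homology groups that force a $Q_8$ quotient. We also show that $b_1(Y)\ge 4$ forces an irreducible $SU(N)$ representation with finite image for every $N\ge 2$ not divisible by $4$.
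\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of deciding which 3-manifolds have an irreducible $SU(2)$ representation goes back to Casson's invariant and to \cite[Problem 3.105(A)]{Kirby}, which concerns homology spheres. Sivek and Zentner \cite{SZ} began a systematic study of the manifolds that have none, which they call \textbf{$SU(2)$-abelian}. They classified the examples that are geometric and not hyperbolic. Toroidal homology spheres were excluded by Lidman, Pinz\'on-Caicedo, and Zentner \cite{LPZ}, and graph manifolds with one JSJ torus were studied by Bascap\`e \cite{Bas}. Every manifold in the list of \cite{SZ} has $b_1\le 3$. This leaves the question of how large the first Betti number of an arbitrary $SU(2)$-abelian manifold can be. To our knowledge, no general bound was known.

The usual sources of representations do not answer this question, for three reasons.
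\begin{enumerate}[(1)]
\item Kronheimer and Mrowka \cite{KM} proved that every $SO(3)$ bundle over an irreducible $Y$ with $b_1(Y)>0$ is flat. Only connections on the trivial bundle lift to $SU(2)$, and for that bundle the statement is empty. Also, the Casson--Walker--Lescop invariant vanishes when $b_1(Y)\ge 4$ \cite{Lescop}.
\item A large Betti number does not give a non-abelian free quotient of $\pi_1(Y)$; see Harvey \cite{Harvey}.
\item If $H_1(Y)$ has no $\Z_2$ summand, then the mod 2 triple cup product is alternating. When $b_1(Y)\ge4$, a theorem of Draisma and Shaw \cite{DS} then gives two independent classes with product zero, and hence a $Q_8$ quotient. If there are $\Z_2$ summands, the product need not be alternating, and the integral classes may give no such quotient; see Example \ref{ex: torsion needed}.
\end{enumerate}

In this paper, we settle the question by counting over all characters of order two, including those that are nontrivial on the torsion subgroup. Write
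\[
V=\{a\in H^1(Y;\F_2)\mid a^2=0\}\quad\text{and}\quad k(Y)=\dim V.
\]
A class lies in $V$ exactly when it lifts to $\Z_4$ coefficients. Thus $k(Y)$ is the number of summands $\Z$ or $\Z_{2^j}$ with $j\ge2$ in the primary decomposition of $H_1(Y)$, and $k(Y)\ge b_1(Y)$. A plane $U=\{0,a,b,a+b\}\subset H^1(Y;\F_2)$ determines a flat $SO(3)$ connection whose holonomy is the Klein four-group. Its second Stiefel--Whitney class is
\[
w(U)=a^2+ab+b^2.
\]
For $w\in H^2(Y;\F_2)$, let $v_Y(w)$ be the number of planes $U$ with $w(U)=w$.

\begin{thm}[Main theorem]\label{thm: main}
Suppose $Y$ is a closed oriented 3-manifold with $k(Y)\ge 4$. Then $v_Y(0)$ is odd, and $\pi_1(Y)$ surjects onto $Q_8\subset SU(2)$. In particular, if $Y$ is $SU(2)$-abelian, then $H_1(Y)$ does not surject onto $(\Z_4)^4$, and
\[
b_1(Y)\le 3.
\]
\end{thm}

\begin{rem}
The values $b_1=0,1,2,3$ are attained by $S^3$, $S^1\times S^2$, the circle bundle over $T^2$ with Euler number $2$, and $T^3$. All four are $SU(2)$-abelian \cite[Theorem 1.2]{SZ}. Theorem \ref{thm: main} also applies to rational homology spheres. For instance, it applies to integral surgery on any link with at least four components whose framings and linking numbers are all divisible by $4$.
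\end{rem}

The main theorem is one case of a parity law for all bundles. We write $\ev{\cdot}$ for evaluation on the fundamental class.

\begin{thm}\label{thm: parity}
Suppose $k(Y)\ge 2$. Then there is $\delta(Y)\in\F_2$ such that, modulo $2$,
\[
v_Y(w)\equiv\delta(Y)\ \text{ for all }w\ne0,\qquad v_Y(0)\equiv\delta(Y)+1.
\]
If $e_1,\dots,e_k$ is a basis of $V$, then
\[
\delta(Y)=\begin{cases}
\ev{c^3}&\text{if }k=2,\text{ where $c$ is any class with }c^2=e_1e_2,\\
\ev{e_1e_2e_3}&\text{if }k=3,\\
0&\text{if }k\ge4.
\end{cases}
\]
\end{thm}

\begin{rem}
The closest earlier work is that of Ruberman and Saveliev \cite{RS} on homology 3-tori and its extension by Scaduto and Stoffregen \cite{SS}. They relate the parity of $v_Y(w)$ to the Casson invariant of an admissible bundle. The latter authors also show that, for classes $w$ which are not cup squares, the parity is independent of $w$ and is even when $k(Y)\ge4$. That part of Theorem \ref{thm: parity} is therefore theirs. The new case that matters for $SU(2)$ representations is $w=0$, where the parity is the opposite one. Our proof treats all $w$ together and does not use their results.
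\end{rem}

\begin{exmp}\label{ex: torsion needed}
Take a link with four $0$-framed components $K_1,\dots,K_4$ and six $2$-framed components $K_{ij}$, for $i<j$. Suppose all linking numbers vanish, the triple linking number of $(K_i,K_j,K_{ij})$ is $1$, and the other triple linking numbers vanish. The surgered manifold has $H_1(Y)\cong\Z^4\oplus(\Z_2)^6$. Let $a_i,c_{ij}$ be the basis dual to the meridians. The nonzero triple products of basis elements are $\ev{a_ia_jc_{ij}}$ and $\ev{c_{ij}^3}$ (see \cite{Turaev84}). Hence the products $a_ia_j=c_{ij}^2$ are linearly independent, and no plane inside $V$ has $w(U)=0$. On the other hand, the plane spanned by $a_1+c_{12}+c_{13}$ and $a_2+a_3$ does.
\end{exmp}

As an application, we obtain the complete list of homology groups that force a quaternion quotient.

\begin{thm}\label{thm: homology}
Suppose $H$ is a finitely generated abelian group whose primary decomposition has $m$ summands $\Z_2$, and $k$ summands of the form $\Z$ or $\Z_{2^j}$ with $j\ge2$. The following are equivalent.
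\begin{enumerate}[(1)]
\item For every closed oriented $Y$ with $H_1(Y)\cong H$, the group $\pi_1(Y)$ surjects onto $Q_8$.
\item Either $k\ge4$, or $k=2$ and $m=0$.
\end{enumerate}
\end{thm}

The same Betti number threshold holds in higher rank.

\begin{thm}\label{thm: SU(N)}
Suppose $Y$ is a closed oriented 3-manifold with $b_1(Y)\ge4$, and $N\ge2$ is not divisible by $4$. Then there is an irreducible representation $\pi_1(Y)\to SU(N)$ with finite nilpotent image.
\end{thm}

\begin{rem}
Since $\pi_1(T^3)$ is abelian, the hypothesis on $b_1(Y)$ is sharp for every such $N$. We do not know whether the conclusion holds for all multiples of $4$.
\end{rem}

\subsection{Organization and sketch of the proofs}

In Section \ref{sec: polynomial}, we study the linear maps $b\mapsto b^2+ab$ on $H^1(Y;\F_2)$. We show that the condition for the kernel to be a line is detected by a polynomial in $a$ of degree at most $r-3$, where $r=\dim H^1(Y;\F_2)$. This is two less than the degree of the relevant minors. The factorization that saves these two degrees is modelled on the way the Turaev torsion is extracted from minors of an Alexander matrix \cite{Turaev02}.

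In Section \ref{sec: main proofs}, we sum this polynomial over a subspace of codimension at most one that depends on $w$. The sum vanishes for degree reasons, and this gives Theorems \ref{thm: parity}, \ref{thm: main}, and \ref{thm: homology}.

In Section \ref{sec: higher rank}, we prove Theorem \ref{thm: SU(N)}. For an odd prime $p$, the mod $p$ Alexander module of a $\Z^2$-cover is supported along a curve through the trivial character. Truncations along this curve give irreducible representations whose degrees skip at most one power of $p$ at a time. We fill the gaps by tensoring with a Heisenberg representation.

\subsection{Conventions}
Throughout, $Y$ is a closed, connected, oriented 3-manifold and $\pi=\pi_1(Y)$. Homology has integer coefficients unless others are shown, and $\Z_n=\Z/n\Z$. Cup products are written by juxtaposition. A \textbf{plane} is a 2-dimensional linear subspace. We use the Chevalley--Warning theorem in the following form: over a finite field, a homogeneous polynomial of degree $d$ in $r$ variables has a nontrivial zero if $0<d<r$.

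\section{A polynomial associated to the cup product}\label{sec: polynomial}

In this section and the next, we write $H^i=H^i(Y;\F_2)$, $r=\dim H^1$, and $k=k(Y)$.

\subsection{Basic setups}

Since $Y$ is orientable, $Sq^1\colon H^2\to H^3$ is zero. Applying this to $ab$ gives the Postnikov--Wu identity
\begin{equation}\label{eq: Wu}
a^2b=ab^2\qquad\text{for all }a,b\in H^1.
\end{equation}
It follows that $a\mapsto\ev{a^3}$ is linear, and that $(a,b)\mapsto\ev{a^2b}$ is a symmetric bilinear form. By Poincar\'e duality, the radical of this form is $V$.

For $a\in H^1$, define a linear map
\[
d_a\colon H^1\to H^2,\qquad d_a(b)=b^2+ab.
\]
Then $d_a(a)=0$. By \eqref{eq: Wu}, the form $(b,c)\mapsto\ev{d_a(b)\,c}$ is symmetric. Hence the image of $d_a$ is the annihilator of $\ker d_a$ under the duality pairing.

\begin{lem}\label{lem: lift}
The group $\pi$ surjects onto $Q_8$ if and only if $v_Y(0)>0$.
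\end{lem}

\begin{proof}
The central extension $Q_8\to\Z_2\oplus\Z_2$ is classified by $x^2+xy+y^2$, where $x,y$ are the coordinate classes. The map $H^2(\pi;\F_2)\to H^2$ is injective. So the surjection $\pi\to\Z_2\oplus\Z_2$ given by a basis of a plane $U$ lifts to $Q_8$ exactly when $w(U)=0$. Any lift is surjective, since the center of $Q_8$ is its Frattini subgroup.
\end{proof}

\subsection{The degree bound}

\begin{prop}\label{prop: polynomial}
Suppose $k\ge2$. There is a polynomial function $P\colon H^1\to\F_2$ of degree at most $r-3$ (so $P=0$ if $r=2$) with the following properties.
\begin{enumerate}[(1)]
\item For $a\neq0$, we have $P(a)=1$ if and only if $\ker d_a=\{0,a\}$.
\item The value $P(0)$ is given by the formula for $\delta(Y)$ in Theorem \ref{thm: parity}. In particular, when $k=2$ a class $c$ with $c^2=e_1e_2$ exists.
\end{enumerate}
\end{prop}

\begin{proof}
Extend the basis $e_1,\dots,e_k$ of $V$ to a basis $e_1,\dots,e_r$ of $H^1$. Consider the ring
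\[
R=\F_2[x_1,\dots,x_r]\big/(x_j^2+x_j\mid j\ge3).
\]
It has a basis of monomials that are square-free in $x_3,\dots,x_r$, and rewriting a polynomial in this basis does not raise its degree. Evaluating $x_3,\dots,x_r$ identifies $R$ with a product of $2^{r-2}$ copies of the domain $\F_2[x_1,x_2]$.

Let $x=(x_1,\dots,x_r)^{T}$, and let $M$ be the symmetric matrix over $R$ with entries
\[
M_{ij}=\ev{e_i^2e_j}+\sum_l x_l\ev{e_le_ie_j}.
\]
Its value at $a\in H^1=\F_2^r$ is the matrix of $d_a$. In $Mx$ the mixed terms $x_jx_l$ cancel in pairs, so \eqref{eq: Wu} gives
\[
(Mx)_i=\sum_j(x_j+x_j^2)\ev{e_j^2e_i}=0.
\]
Here the terms with $j=1,2$ vanish because $e_1^2=e_2^2=0$, and the others vanish in $R$.

Let $J$ be the adjugate of $M$. It is symmetric, and its entries have degree at most $r-1$. In each factor $\F_2[x_1,x_2]$ of $R$, the vector $x$ is nonzero. Thus in that factor either $J=0$, or $M$ has rank $r-1$ and the columns of $J$ are proportional to $x$ over the fraction field. In both cases $x_iJ_{jl}=x_jJ_{il}$ for all $i,j,l$. By symmetry, we obtain
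\begin{equation}\label{eq: adjugate}
x_1^2J_{ij}=x_ix_jJ_{11}\quad\text{in }R.
\end{equation}
Taking $i=j=2$ shows that $x_1^2$ divides $J_{11}$ in every factor, and hence in $R$. So every basis monomial occurring in $J_{11}$ is divisible by $x_1^2$, and $J_{11}=x_1^2P$ with $\deg P\le r-3$. Since $x_1$ is not a zero divisor, \eqref{eq: adjugate} becomes
\[
J=P\,xx^{T}.
\]
Evaluate this at $a\ne0$. The adjugate of $d_a$ is nonzero exactly when $P(a)=1$. As $d_a(a)=0$, it is also nonzero exactly when $d_a$ has rank $r-1$. This proves (1).

For (2), set $x_2=\dots=x_r=0$. Then $P(0)$ is the coefficient of $x_1^2$ in
\[
J_{11}=\det\begin{pmatrix}x_1S&x_1E\\ x_1E^{T}&G+x_1G'\end{pmatrix}.
\]
The blocks are indexed by $\{2,\dots,k\}$ and $\{k+1,\dots,r\}$. The entries of $S$, $E$, and $G'$ are the numbers $\ev{e_1e_ie_j}$, and $G=(\ev{e_i^2e_j})_{i,j>k}$. The matrix $G$ is invertible, because $V$ is the radical of the form $\ev{a^2b}$.

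The determinant is divisible by $x_1^{k-1}$. Hence $P(0)=0$ if $k\ge4$. The diagonal entries of $S$ vanish, so for $k=3$ we get
\[
P(0)=\det S\cdot\det G=\ev{e_1e_2e_3}.
\]
If $k=2$, then $S=0$ and $P(0)=EG^{-1}E^{T}$. Let $c$ be the class in the span of $e_3,\dots,e_r$ with coordinate vector $G^{-1}E^{T}$. Then $\ev{c^2e_j}=\ev{e_1e_2e_j}$ for $j>2$, and both sides vanish for $j=1,2$. Therefore $c^2=e_1e_2$ and $P(0)=\ev{e_1e_2c}=\ev{c^3}$. Any other square root of $e_1e_2$ differs from $c$ by an element of $V$, so it has the same cube.
\end{proof}

\section{Proof of the theorems on quaternion quotients}\label{sec: main proofs}

In this section, we prove Theorems \ref{thm: parity}, \ref{thm: main}, and \ref{thm: homology}.

\begin{proof}[Proof of Theorem \ref{thm: parity}]
Fix $w\in H^2$ and define
\[
Z_w=\{a\in H^1\mid\ev{aw}+\ev{a^3}=0\}.
\]
This is a linear subspace of dimension at least $r-1$. A polynomial function of degree less than $d$ sums to zero over $\F_2^d$, because each of its monomials omits a variable. Hence Proposition \ref{prop: polynomial} gives
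\begin{equation}\label{eq: sum}
\sum_{a\in Z_w}P(a)=0.
\end{equation}

For $a\ne0$, let $n(a)$ be the number of classes $b\in H^1/\{0,a\}$ that satisfy
\begin{equation}\label{eq: plane}
d_a(b)=w+a^2.
\end{equation}
This number is $0$ or $\frac12|\ker d_a|$. So it is odd exactly when $\ker d_a=\{0,a\}$ and \eqref{eq: plane} is solvable. If $\ker d_a=\{0,a\}$, then the image of $d_a$ is the annihilator of $a$, and \eqref{eq: plane} is solvable exactly when $a\in Z_w$. Thus, modulo $2$, we have $n(a)\equiv P(a)$ for $a\in Z_w$ and $n(a)\equiv0$ otherwise.

The nonzero solutions of \eqref{eq: plane} correspond to the planes $U$ containing $a$ with $w(U)=w$. The zero class is a solution exactly when $a^2=w$. Each plane has three nonzero elements, so
\[
3v_Y(w)+\#\{a\ne0\mid a^2=w\}=\sum_{a\ne0}n(a)\equiv\sum_{a\in Z_w\setminus\{0\}}P(a)\equiv P(0)\pmod 2,
\]
where the last step is \eqref{eq: sum}.

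Squaring is linear with kernel $V$. So the number of $a\ne0$ with $a^2=w$ is $2^k-1$ if $w=0$, and is $0$ or $2^k$ if $w\ne0$. The theorem follows with $\delta(Y)=P(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $k\ge4$, then $\delta(Y)=0$, so $v_Y(0)$ is odd. Lemma \ref{lem: lift} gives a surjection onto the non-abelian subgroup $Q_8$ of $SU(2)$. Finally, $k\ge4$ holds exactly when $H_1(Y)$ surjects onto $(\Z_4)^4$, and this is the case when $b_1(Y)\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: homology}]
If $k\ge4$, apply Theorem \ref{thm: main}. If $k=2$ and $m=0$, then $r=2$ and $P=0$. So $v_Y(0)$ is again odd.

In each remaining case we construct $Y$ with $H_1(Y)\cong H$ such that all homomorphisms $\pi\to Q_8$ have abelian image. Elements of order two or of odd order map into the center of $Q_8$. So this property is preserved by connected sums with $\mathbb{RP}^3$ and with lens spaces of odd order. For $k\le1$, start from $S^3$, $S^1\times S^2$, or a lens space.

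For $k=3$, and for $k=2$ with $m\ge1$, start from $(n_1,n_2,n_3)$-surgery on the Borromean rings. Here $n_1,n_2$ are divisible by $4$ and may be zero. We take $n_3$ divisible by $4$ if $k=3$, and $n_3=2$ if $k=2$. The first homology is $\bigoplus\Z/n_i\Z$. Since $Q_8$ is nilpotent of class two, the images $g_i\in Q_8$ of the meridians generate the image of the group and satisfy
\[
g_1^{n_1}=[g_2,g_3],\qquad g_2^{n_2}=[g_3,g_1],\qquad g_3^{n_3}=[g_1,g_2].
\]
The first two relations say that $g_3$ commutes with $g_1$ and $g_2$. If $g_1$ and $g_2$ did not commute, then $g_3$ would be central. This would give $g_3^{n_3}=1$ and contradict the third relation. Hence the image is abelian.
\end{proof}

\section{Representations of higher rank}\label{sec: higher rank}

In this section, we prove Theorem \ref{thm: SU(N)}. We suppose $b_1(Y)\ge4$, fix an odd prime $p$, and put $r=\dim H^1(Y;\F_p)\ge4$. Let $\zeta=e^{2\pi i/p}$, and identify a class $a\in H^1(Y;\F_p)$ with the character $\zeta^a$. A \textbf{$p$-representation} is a unitary representation of $\pi$ whose image is a finite $p$-group. Most of the section is devoted to the following statement.

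\begin{prop}\label{prop: prime power}
For every $n\ge1$, there is an irreducible $p$-representation $\pi\to SU(p^n)$.
\end{prop}

\subsection{A Heisenberg representation}

The next lemma is the case $n=1$. The existence of the plane is due to Draisma and Shaw \cite{DS}, and we recall the short argument.

\begin{lem}\label{lem: Heisenberg}
There are a plane $U\subset H^1(Y;\F_p)$ and an irreducible $p$-representation $\eta\colon\pi\to SU(p)$ with $\eta\otimes\eta^*\cong\bigoplus_{\psi\in U}\psi$.
\end{lem}

\begin{proof}
Choose a basis $(e_i)$ of $H^1(Y;\F_p)$. The alternating matrix $T(x)=(\sum_lx_l\ev{e_le_ie_j})_{i,j}$ satisfies $T(x)x=0$. We claim that $\dim\ker T(a)\ge2$ for some $a\neq0$. If $r$ is even, this holds for all $a$, as the rank is even.

If $r$ is odd, let $f(x)$ be the vector of signed Pfaffians of the principal submatrices of size $r-1$. Then $T(x)f(x)=0$, and $f(a)=0$ exactly when $T(a)$ has rank less than $r-1$. If $f$ is identically zero, the claim is clear. Otherwise $f(x)=Q(x)x$ for a homogeneous polynomial $Q$ of degree $(r-3)/2$. The Chevalley--Warning theorem gives a nontrivial zero of $Q$, which proves the claim.

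By Poincar\'e duality, there is a plane $U$ with basis $a,b$ such that $ab=0$. Hence $(a,b)\colon\pi\to\F_p^2$ lifts to a surjection onto the group of unipotent upper triangular $3\times3$ matrices over $\F_p$. Let $\eta$ be the representation of this group generated by $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$ and a cyclic permutation matrix. Both have determinant $1$ since $p$ is odd. Their products give a basis of the matrix algebra on which conjugation acts through the $p^2$ characters in $U$.
\end{proof}

\subsection{The Alexander module}

Since $b_1(Y)\ge4$, we can choose a surjection $\varphi\colon\pi\to B\cong\Z^2$ such that the plane $\Pi=\varphi^*H^1(B;\F_p)$ satisfies
\begin{equation}\label{eq: disjoint}
\Pi\cap U=0.
\end{equation}
We write $B$ multiplicatively. Let $K=\ker\varphi$ and $\Lambda=\F_p[B]$, and let $\mm\subset\Lambda$ be the augmentation ideal. The group $A=H_1(K;\F_p)$ is a finitely generated $\Lambda$-module.

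The next lemma is a mod $p$ form of the known fact that the Alexander polynomial vanishes at the trivial character when $b_1\ge4$; compare \cite{Lescop,Turaev02}.

\begin{lem}\label{lem: branch}
There are a finite field $\F$ of characteristic $p$, a nontrivial homomorphism $\chi\colon B\to1+s\OO$ with $\OO=\F[[s]]$, and an $\F_p$-linear map $\theta\colon A\to\OO$ such that
\[
1\in\theta(A)\quad\text{and}\quad\theta(ba)=\chi(b)\theta(a)\ \text{ for all }b\in B,\ a\in A.
\]
\end{lem}

\begin{proof}
The local ring $\Lambda_\mm$ is regular of dimension two. Let $x,y$ generate its maximal ideal. The localized chain complex of the $B$-cover of $Y$ is homotopy equivalent to a complex
\[
\Lambda_\mm\xrightarrow{\partial_3}\Lambda_\mm^r\xrightarrow{\partial_2}\Lambda_\mm^r\xrightarrow{\partial_1}\Lambda_\mm
\]
whose matrices have entries in the maximal ideal. We have $H_0(Y;\Lambda)\cong\F_p$ and, by duality, $H^3(Y;\Lambda)\cong\F_p$. So the entries of $\partial_1$ generate the maximal ideal, and so do those of $\partial_3$. After changes of basis,
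\[
\partial_1=(x,y,0,\dots,0)\quad\text{and}\quad\partial_3=(x,y,0,\dots,0)^{T}.
\]

Let $X$ be the $(r-1)\times r$ block matrix $(y,-x)\oplus I_{r-2}$. The columns of $X^T$ form a basis of $\ker\partial_1$, and the rows of $X$ form a basis of the row vectors that annihilate $\partial_3$. Therefore $\partial_2=X^TDX$ for a square matrix $D$ of size $r-1$. It follows that $A_\mm\cong\operatorname{coker}(DX)$ surjects onto $\operatorname{coker}D$.

The lower right $(r-2)\times(r-2)$ block of $D$ is a block of $\partial_2$. Hence $D$ has rank at most $2$ modulo $\mm$. Since $r-1\ge3$, the determinant of $D$ is not a unit, so it lies in a prime $\mathfrak p\subset\mm$ of height one. Thus there is a nonzero $\Lambda$-linear map from $A$ to the fraction field of $\Lambda/\mathfrak p$.

Complete this function field at a place centered at $\mm$ to obtain $\F((s))$. This defines $\chi$, which is nontrivial because $\mathfrak p\ne\mm$. As $A$ is finitely generated, its image has an element of least valuation. Dividing by this element gives $\theta$.
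\end{proof}

\subsection{Induced representations}

We now turn functionals on $A$ into representations by inducing from abelian covers. Boden and Friedl \cite{BF} used a construction of this kind for knot groups and cyclic covers.

Suppose $C\subset B$ has index a power of $p$. Let $I_C\subset\Lambda$ be the ideal generated by all $c-1$ with $c\in C$. Choose a basis $t_1,t_2$ of $B$ such that $t_1^\alpha,t_2^\beta$ is a basis of $C$, and choose lifts $g_1,g_2\in\pi$ of $t_1,t_2$. Let $z\in A$ be the class of $g_1g_2g_1^{-1}g_2^{-1}$, and put
\[
N_C=(1+t_1+\dots+t_1^{\alpha-1})(1+t_2+\dots+t_2^{\beta-1}).
\]
Modulo $I_C$, this is the sum of the elements of $B/C$.

\begin{lem}\label{lem: induce}
Suppose $\lambda\colon A\to\F_p$ is linear and $\lambda(I_CA)=0$.
\begin{enumerate}[(1)]
\item If $\lambda(N_CA)=0$ and $\lambda((b-1)A)\ne0$ for all $b\in B\setminus C$, then there is an irreducible $p$-representation into $SU([B:C])$.
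\item If $\lambda(N_Cz)=0$ and $\lambda((b-1)\mm A)\ne0$ for all $b\in B\setminus C$, then there is an irreducible $p$-representation into $SU(p\,[B:C])$.
\end{enumerate}
In both cases, it suffices to check the condition on $b$ for one generator of each subgroup of order $p$ in $B/C$.
\end{lem}

\begin{proof}
The elements $b$ that fail either condition form a subgroup containing $C$, because $bb'-1=(b-1)b'+(b'-1)$. This proves the last assertion.

The group $\pi_C=\varphi^{-1}(C)$ is generated by $K$, $g_1^\alpha$, and $g_2^\beta$. The character $\zeta^\lambda$ of $K$ is invariant under $\pi_C$. The commutator of $g_1^\alpha$ and $g_2^\beta$ has class $N_Cz$, which $\lambda$ kills in both cases. So $\pi_C/\ker(\zeta^\lambda)$ is a finitely generated abelian group, and $\zeta^\lambda$ extends to a character of $\pi_C$ of $p$-power order.

Let $\rho$ be the representation of $\pi$ induced from this character. It is a $p$-representation of degree $[B:C]$, and
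\begin{equation}\label{eq: restriction}
\rho|_K\cong\bigoplus_{b\in B/C}\zeta^{\lambda\circ b}.
\end{equation}
In both cases these summands are distinct. They are permuted transitively by $\pi$, so $\rho$ is irreducible.

In case (1), \eqref{eq: restriction} shows that $\det\rho$ is trivial on $K$. It therefore factors through the free abelian group $B$. Twisting $\rho$ by a suitable character of $B$ of $p$-power order makes the determinant trivial.

In case (2), suppose $\rho\otimes\psi\cong\rho$ with $\psi\in U$. By \eqref{eq: restriction}, we have $\psi|_K=\zeta^{\lambda\circ(b-1)}$ for some $b\in B$. The left side is invariant under $B$, so $\lambda((b-1)\mm A)=0$. Hence $b\in C$ and $\psi|_K$ is trivial. Then $\psi\in\Pi$, and $\psi$ is trivial by \eqref{eq: disjoint}. By Lemma \ref{lem: Heisenberg},
\[
\dim\operatorname{End}_\pi(\rho\otimes\eta)=\sum_{\psi\in U}\dim\operatorname{Hom}_\pi(\rho,\rho\otimes\psi)=1.
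\]
So $\rho\otimes\eta$ is irreducible. Its determinant is $(\det\rho)^p$, which is trivial on $K$ by \eqref{eq: restriction}. We finish by twisting as in case (1).
\end{proof}

We also need an elementary counting fact.

\begin{lem}\label{lem: cover}
Suppose $W_0,\dots,W_p$ are nonzero subspaces of a finite-dimensional $\F_p$-vector space, and $\dim W_0\ge2$. Then some linear functional vanishes on none of them.
\end{lem}

\begin{proof}
Enlarge the annihilators of $W_1,\dots,W_p$ to hyperplanes of the dual space. The first has density $1/p$, and each of the others adds at most $(p-1)/p^2$ to the density of the union. The annihilator of $W_0$ has density at most $1/p^2$. The total is at most $1-(p-2)/p^2<1$.
\end{proof}

\subsection{Proof of the theorem in higher rank}

For $b\in B$, let $[b]=\chi(b)-1\in s\OO$, and let $\nu(b)$ be its valuation. We have $[b^p]=[b]^p$, so $\nu(b^p)=p\,\nu(b)$. The sets $\{b\mid\nu(b)\ge L\}$ are subgroups. Since $\chi$ is nontrivial, the distinct ones form an infinite chain
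\[
B=C_0\supset C_1\supset C_2\supset\cdots,
\]
with $\nu$ constant on each $C_j\setminus C_{j+1}$. The leading coefficient of $[b]$ embeds $C_j/C_{j+1}$ in the additive group $\F$. Hence each step has index $p$ or $p^2$. In the second case, $C_{j+1}$ is the subgroup $C_j^p$ of $p$-th powers.

\begin{proof}[Proof of Proposition \ref{prop: prime power}]
By Lemma \ref{lem: Heisenberg}, we may suppose $n\ge2$. There is $j\ge1$ such that $C=C_j$ satisfies one of the following conditions.
\begin{enumerate}[(I)]
\item $[B:C]=p^n$.
\item $[B:C]=p^{n-1}$ and $C_{j+1}=C^p$.
\end{enumerate}
Let $L$ be the minimum of $\nu$ on $C$, and let $u<L$ be the maximum of $\nu$ on $B\setminus C$. Put $C'=\{b\in B\mid b^p\in C\}$. The value $u$ is attained on $C_{j-1}\setminus C$, which lies in $C'$.

We take $\lambda=\mu\circ\theta$ for an $\F_p$-linear functional $\mu$ on $\OO/s^\ell\OO$. If $\ell\le L$, then $\lambda(I_CA)=0$. Suppose $b_1,\dots,b_d$ represent a basis of $C'/C$. Then $N_C$ is a multiple of $\prod(b_i-1)^{p-1}$ modulo $I_C$. Hence
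\begin{equation}\label{eq: norm}
\lambda(N_CA)=0\qquad\text{if }\ \ell\le L\ \text{ and }\ \ell\le(p-1)\textstyle\sum_i\nu(b_i).
\end{equation}
Recall that $\theta(A)$ contains $1$ and is closed under multiplication by each $[b]$.

\smallskip
\textbf{Case 1.} Condition (I) holds and $B/C$ is cyclic. Choose $b\in C'$ with $\nu(b)=u$. It generates the only subgroup of order $p$ in $B/C$. Take $\ell=u+1$ and choose $\mu$ with $\mu([b])\ne0$. Then \eqref{eq: norm} and Lemma \ref{lem: induce}(1) apply.

\smallskip
\textbf{Case 2.} Condition (I) holds and $B/C$ is not cyclic. Then $C=(C')^p$, so $L=pu'$, where $u'$ is the minimum of $\nu$ on $C'$. Take $\ell=\max(u,2u')+1$. We have $\ell\le L$ and $\ell\le2(u+u')$. So \eqref{eq: norm} applies to any basis that contains an element of valuation $u$.

For each $b\in C'\setminus C$, the space $[b]\theta(A)$ has nonzero image in $\OO/s^\ell\OO$. If $\nu(b)=u'$, this image contains the independent elements $[b]$ and $[b]^2$. There are $p+1$ subgroups of order $p$ in $B/C$. Lemma \ref{lem: cover} provides a functional $\mu$ to which Lemma \ref{lem: induce}(1) applies.

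\smallskip
\textbf{Case 3.} Condition (II) holds and $B/C$ is not cyclic. Again $C=(C')^p$. Since $\nu=L$ on $C\setminus C^p$, we have $\nu=L/p=u$ on $C'\setminus C$. The leading coefficients of $[b']$ for $b'\in C'\setminus C$ span a plane in $\F$.

Take $\ell=2u+1$, so that \eqref{eq: norm} applies. For $b\in C'\setminus C$, the space $[b]\theta(\mm A)$ contains all $[b][b']$ with $b'\in C'$. These span a plane in $\OO/s^\ell\OO$. Now apply Lemma \ref{lem: cover} and Lemma \ref{lem: induce}(2).

\smallskip
\textbf{Case 4.} Condition (II) holds and $B/C$ is cyclic. Then $C$ has a basis $t_1^\alpha,t_2$, where $\alpha=p^{n-1}$. Both basis elements have valuation $L$. Put $\xi=[t_1]$, which has valuation $e=L/\alpha$. We have $N_C=(t_1-1)^{\alpha-1}$. The subgroup of order $p$ in $B/C$ is generated by $b=t_1^{\alpha/p}$, and $[b]\theta(\mm A)$ contains $\xi^{\alpha/p+1}\theta(A)$.

If $\alpha>3$, then $\alpha/p+1<\alpha-1$. Take $\ell=(\alpha/p+1)e+1$ and choose $\mu$ with $\mu(\xi^{\alpha/p+1})\ne0$. Since $\ell\le(\alpha-1)e<L$, the functional $\lambda$ kills $I_CA$ and $N_CA$. So Lemma \ref{lem: induce}(2) applies.

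The case $\alpha=3$ remains, where $p=3$ and $n=2$. Let $W$ be the image of $\theta(A)$ in $\OO/s\OO$.

Suppose $\dim_{\F_3}W\ge2$, and take $\ell=2e+1\le L$. The image of $\xi^2\theta(A)$ in $\OO/s^\ell\OO$ has dimension at least $2$. So we can choose $\mu$ to be nonzero on it while killing $\theta(N_Cz)=\xi^2\theta(z)$. Lemma \ref{lem: induce}(2) applies.

Suppose $W=\F_3$, and take $\ell=3e+1$. The elements $\xi^3$ and $[t_2]$ have valuation $3e$. By (II), their leading coefficients are independent over $\F_3$. Choose $\mu$ with $\mu([t_2])=0$ and $\mu(\xi^3)\ne0$. Since $W=\F_3$, the functional $\mu$ kills all of $[t_2]\theta(A)$. It also kills $\xi^8\OO$. Therefore Lemma \ref{lem: induce}(1) applies to the subgroup of index $9$ generated by $t_1^9$ and $t_2$.

\smallskip
In every case, the resulting representation has degree $p^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: SU(N)}]
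Write $N=\prod_pp^{n_p}$, where $n_2\le1$. For each prime $p$ dividing $N$, there is an irreducible representation $\rho_p\colon\pi\to SU(p^{n_p})$ whose image is a finite $p$-group $G_p$. This follows from Theorem \ref{thm: main} for $p=2$ and from Proposition \ref{prop: prime power} for odd $p$. The groups $G_p$ have coprime orders, so $\pi$ surjects onto their product. Hence $\bigotimes_p\rho_p$ is irreducible. It has degree $N$, trivial determinant, and finite nilpotent image.
\end{proof}

\end{document}
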